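\documentclass[journal,draftclsnofoot,oneside,onecolumn,11pt,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{A short proof of the arithmetic autocorrelation distribution
of binary $m$-sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The arithmetic autocorrelation of a periodic binary sequence measures the
imbalance of the digits obtained when a shift of the sequence is subtracted
from it with borrow. Settling a conjecture of Chen, Niu, Sang and Wu, Jing,
Zhang and Feng proved that for a binary $m$-sequence of period $2^m-1$ it takes
each of the values $\pm(2^k-1)$, $1\leq k\leq m-1$, exactly $2^{m-k-1}$ times,
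and they found the value at every shift. Their proof uses a block analysis of
the subtraction and an evaluation of character sums.

We give a short self-contained proof of their full theorem. A telescoping sum
expresses the correlation as a signed count of patterns. Flipping one bit
cancels part of this count, and the remaining terms all have the same sign.
\end{abstract}

\section{Introduction}\label{sec1}
Fix $m\geq2$ and put $q=2^m$, $n=q-1$. Let $\pi$ generate the group $\F_q^*$,
and write $T(z)=z+z^2+\cdots+z^{2^{m-1}}$ for the trace from $\F_q$ onto
$\F_2$. A binary $m$-sequence of period $n$ is a sequence
$$s=(s_j)_{j\in\Z},\qquad s_j=T(\gamma\pi^j)\quad(\gamma\in\F_q^*).$$
Its shift by $\tau$ is $s^{(\tau)}=(s_{j+\tau})_{j\in\Z}$. Only one standard
property of these sequences will be needed.

\begin{lemma}[window property]\label{le1}
Let $s$ be a binary $m$-sequence of period $n=2^m-1$. As $j$ runs through
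$\Z/n\Z$, the window $(s_j,s_{j+1},\ldots,s_{j+m-1})$ runs through the nonzero
vectors of $\F_2^m$, each once.
\end{lemma}
\begin{proof}
For $z\neq0$ the elements $z,z\pi,\ldots,z\pi^{m-1}$ form a basis of $\F_q$
over $\F_2$, so $T$ does not vanish on all of them. Hence the linear map
$z\mapsto(T(z),T(z\pi),\ldots,T(z\pi^{m-1}))$ is a bijection from $\F_q$ to
$\F_2^m$. Now take $z=\gamma\pi^j$.
\end{proof}

Arithmetic correlation goes back to the work of Mandelbaum \cite{Man} on
arithmetic codes, and its theory was developed by Goresky and Klapper
\cite{GK1,GK2}. To define it, regard bits as the integers $0$ and $1$. For a
binary sequence $x$ of period $n$ put $\sigma(x)=\sum_{i=0}^{n-1}x_i2^i$, and
let $w_2(D)$ be the number of ones in the binary expansion of a positive
integer $D$.

\begin{definition}\label{def1}
For distinct binary sequences $x,y$ of period $n$, put
$D=\sigma(x)-\sigma(y)\neq0$ and
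$$A(x,y)=\begin{cases}
n-2w_2(D),&\text{if }D>0,\\
2w_2(-D)-n,&\text{if }D<0.
\end{cases}$$
The arithmetic autocorrelation of $s$ is $A_s(\tau)=A(s,s^{(\tau)})$, where
$1\leq\tau\leq n-1$.
\end{definition}

This is the sign convention of \cite{CNSW,CNW}, and the one under which the
results of \cite{JZF} are proved; see formula (1) there. (Definition 1 in the
arXiv version of \cite{JZF} is printed with the opposite sign.)

Hofer and Winterhof \cite{HW} bounded the arithmetic autocorrelation of
Legendre sequences. For $m$-sequences, Chen, Niu, Sang and Wu \cite{CNSW}
obtained $|A_s(\tau)|\leq2^{m-1}-1$, and Chen, Niu and Winterhof \cite{CNW}
improved this bound for small $\tau$. Computations in \cite{CNSW} suggested an
exact answer.

\begin{conjecture}[\cite{CNSW}]
For $1\leq k\leq m-1$, exactly $2^{m-k}$ shifts $\tau\in\{1,\ldots,n-1\}$
satisfy $|A_s(\tau)|=2^k-1$, and no other absolute value occurs.
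\end{conjecture}

Jing, Zhang and Feng \cite{JZF} proved the conjecture. They discovered that
$A_s(\tau)$ is determined by the degree and the constant term of
$(1+\pi^\tau)^{-1}$, written as a polynomial in $\pi$. Their argument first
establishes shift invariance by cases and splits the subtraction into blocks of
four types. It then counts the blocks of each length by character sums, in four
ranges of the length, and finally evaluates sums of the form $\sum l2^{-l}$.
Jing and Feng \cite{JF} later applied the same method to $m$-sequences of
coprime periods. We know of no other proof of the theorem.

Here we prove it without these computations. In Section~\ref{sec2} we write the
correlation as a \emph{signed} count of the positions where the two sequences
differ and then agree for \emph{at least} $l$ steps (Theorem~\ref{th1}). In
Section~\ref{sec3} we express $s$ as a linear function of the windows of
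$s+s^{(\tau)}$. For each $l$ the signs then either cancel in pairs or are all
equal, which gives the theorem of \cite{JZF} (Theorem~\ref{th2}).

Section~\ref{sec2} combines two known ideas. The first is that a borrow is
decided by the most recent position where the sequences differ, as in
\cite[proof of Theorem 2]{CNW} and \cite{JZF}. The second is to count digits by
summing the carry relations. This is the classical argument behind Kummer's
theorem on carries, and it was used modulo $2^n-1$ by Hollmann and Xiang
\cite{HX}. Theorem~\ref{th1} can be regarded as a rearrangement of the block
formula of \cite{JZF}, but we prove it directly. No result of these papers is
assumed.

\section{A signed formula for arithmetic correlation}\label{sec2}
Let $x,y$ be distinct binary sequences of period $n$. For $l\geq0$ define
$$J_l=\{j\in\Z/n\Z:\ x_j\neq y_j,\ \text{and}\ x_{j+k}=y_{j+k}\ \text{for}\
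1\leq k\leq l\},\qquad S_l=\sum_{j\in J_l}(2x_j-1).$$

\begin{theorem}\label{th1}
If $x$ and $y$ have the same number of ones in a period, then
$A(x,y)=\sum_{l\geq0}S_l$.
\end{theorem}
\begin{proof}
For $i\in\Z$, let $p(i)$ be the largest $j\leq i$ with $x_j\neq y_j$. Define
two sequences of period $n$, the borrows and the digits of the subtraction, by
\begin{equation}\label{eq1}
c_i=y_{p(i)},\qquad d_i=x_i-y_i-c_{i-1}+2c_i.
\end{equation}
If $x_i=y_i$, then $c_i=c_{i-1}$ and $d_i=c_{i-1}$. Otherwise $c_i=y_i$ and
$d_i=1-c_{i-1}$. Thus $d_i\in\{0,1\}$. Summing \eqref{eq1} over a period, first
with weights $1$ and then with weights $2^i$, gives
$$\sum_{i=0}^{n-1}d_i=\sum_{i=0}^{n-1}c_i,\qquad
\sum_{i=0}^{n-1}d_i2^i=D+(2^n-1)c_{-1},$$
where $D=\sigma(x)-\sigma(y)$. By the second identity, either $c_{-1}=0$ and
$D$ is positive with binary digits $d_i$, or $c_{-1}=1$ and $-D$ is positive
with binary digits $1-d_i$. In both cases
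$$A(x,y)=n-2\sum_{i=0}^{n-1}d_i=\sum_{i=0}^{n-1}(1-2c_i)
=\sum_{i=0}^{n-1}(2x_{p(i)}-1).$$
Since $p(j+l)=j$ exactly when $j\in J_l$, the terms with $i-p(i)=l$ add up to
$S_l$.
\end{proof}

\section{The distribution for binary $m$-sequences}\label{sec3}
Let $1\leq\tau\leq n-1$. The map $\tau\mapsto(1+\pi^\tau)^{-1}$ is a bijection
from this range onto $\F_q\setminus\{0,1\}$. So there is a unique expression
\begin{equation}\label{eq2}
(1+\pi^\tau)^{-1}=b_0+b_1\pi+\cdots+b_{e-1}\pi^{e-1}+\pi^e
\qquad(1\leq e\leq m-1,\ b_i\in\F_2).
\end{equation}
The main theorem of \cite{JZF} also records an auxiliary sum, which we include
as part (III) below. For it, let $N^{(\tau)}(l)$ be the number of $j\in\Z/n\Z$
such that $(s_j,s_{j+\tau})=(0,1)$ and the sequences $s$, $s^{(\tau)}$ next
differ at position $j+l+1$.

\begin{theorem}[Jing, Zhang and Feng \cite{JZF}]\label{th2}
Let $s_j=T(\gamma\pi^j)$ be a binary $m$-sequence of period $n=2^m-1$,
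$m\geq2$. For $1\leq\tau\leq n-1$, let $e$ and $b_0$ be given by \eqref{eq2}.

(I). $A_s(\tau)=2^{m-e}-1$ if $b_0=1$, and $A_s(\tau)=-(2^{m-e}-1)$ if $b_0=0$.

(II). For each $\varepsilon\in\{\pm1\}$ and $1\leq k\leq m-1$, exactly
$2^{m-k-1}$ shifts $\tau$ satisfy $A_s(\tau)=\varepsilon(2^k-1)$. No other
value occurs.

(III). The sum $\sum_{l=0}^{m-1}lN^{(\tau)}(l)$ equals $2^{m-2}-2^{m-e-1}$ if
$b_0=1$, and $2^{m-2}+2^{m-e-1}-1$ if $b_0=0$.
\end{theorem}
\begin{proof}
(I) We apply Theorem~\ref{th1} to $x=s$ and $y=s^{(\tau)}$. Their sum over
$\F_2$,
$$u_j=s_j+s_{j+\tau}=T\big(\gamma(1+\pi^\tau)\pi^j\big),$$
is again an $m$-sequence. Multiplying \eqref{eq2} by $\gamma(1+\pi^\tau)\pi^j$
and taking traces, we obtain
\begin{equation}\label{eq3}
s_j=b_0u_j+b_1u_{j+1}+\cdots+b_{e-1}u_{j+e-1}+u_{j+e}\quad\text{in }\F_2.
\end{equation}
By Lemma~\ref{le1} applied to $u$, the set $J_l$ is empty for $l\geq m$, and
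for $0\leq l\leq m-1$ the map $j\mapsto(u_j,\ldots,u_{j+m-1})$ identifies $J_l$
with the set of all $2^{m-1-l}$ vectors
$$(1,\underbrace{0,\ldots,0}_{l},\underbrace{*,\ldots,*}_{m-1-l}).$$

If $l<e$, then $u_{j+e}$ is one of the free coordinates. Flipping it changes
$s_j$ by \eqref{eq3}, so the terms of $S_l$ cancel in pairs and $S_l=0$.

If $l\geq e$, then \eqref{eq3} gives $s_j=b_0$ for every $j\in J_l$. Therefore
$$A_s(\tau)=\sum_{l=e}^{m-1}S_l=(2b_0-1)\sum_{l=e}^{m-1}2^{m-1-l}
=(2b_0-1)(2^{m-e}-1).$$

(II) By (I), every value has the form $\varepsilon(2^k-1)$, where $k=m-e$ and
$\varepsilon=2b_0-1$. Prescribing $k$ and $\varepsilon$ leaves
$b_1,\ldots,b_{e-1}$ free in \eqref{eq2}, and each of these
$2^{e-1}=2^{m-k-1}$ choices comes from exactly one $\tau$.

(III) An index $j$ counted by $N^{(\tau)}(l)$ belongs to exactly $l$ of the
sets $J_1,\ldots,J_{m-1}$. Since $S_0=0$, it follows that
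$$\sum_{l=0}^{m-1}lN^{(\tau)}(l)=\sum_{l=1}^{m-1}\#\{j\in J_l:s_j=0\}
=\sum_{l=1}^{m-1}\frac{|J_l|-S_l}{2}=\frac{2^{m-1}-1-A_s(\tau)}{2}.$$
Substituting (I) finishes the proof.
\end{proof}

\begin{remark}
Adding the multiplicities of the two signs in (II) gives the conjecture of
Section~\ref{sec1}. As an illustration of (I), take $m=3$ and $\pi^3=\pi^2+1$.
Then
$$\begin{array}{c|cccccc}
\tau&1&2&3&4&5&6\\ \hline
(1+\pi^\tau)^{-1}&\pi^2&1+\pi+\pi^2&1+\pi&\pi&\pi+\pi^2&1+\pi^2\\
A_s(\tau)&-1&1&3&-3&-1&1
\end{array}$$
in agreement with the values computed in \cite{CNSW} for $s=(0011101)$.
\end{remark}

\end{document}
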